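\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}

\title{A short computation of the proportion of locally soluble superelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beneish and Keyes showed that, for all but eight primes $p$, the probability that $y^3=f(x,z)$ has a $\Q_p$-point for a random binary sextic $f$ is given by one of two explicit rational functions of $p$. We derive this from one recursion and one generating function. We also give a direct proof that the proportion of everywhere locally soluble curves is the product of the local probabilities. After correcting the factors at $2$ and $3$, we find that this proportion is $96.92\ldots\%$, rather than $96.94\%$.
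\end{abstract}

\maketitle

\section{Introduction}

A curve of genus at least two over $\Q$ has finitely many rational points, by Faltings' theorem \cite{Faltings}. When the curve moves in a family, one would like to know how often it has any. A necessary condition is that it be \emph{locally soluble}, meaning that it has points over $\R$ and over every $\Q_p$.

For hyperelliptic curves, Poonen--Stoll \cite{PS} used Ekedahl's sieve \cite{Ekedahl} to write the probability of local solubility as a product of local factors, and Bright--Browning--Loughran \cite{BBL} did so for much more general families. Bhargava--Cremona--Fisher \cite{BCF1,BCF2} computed the factors for plane cubics and for curves $y^2=f(x,z)$ with $f$ quartic, and announced a sequel on hyperelliptic curves. Keyes--Kobin \cite{KK} recently treated generalized Fermat equations. Our subject is the work of Beneish--Keyes \cite{BK} on the superelliptic curves
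\[
C_f\colon\ y^m=f(x,z)=\sum_{i=0}^d c_ix^iz^{d-i},\qquad m\ge2,\quad m\mid d.
\]

Let $\rho_{m,d}$ be the limit, as $H\to\infty$, of the proportion of integral forms with $\max|c_i|\le H$ for which $C_f$ is locally soluble. Let $\rho_{m,d}(p)$ be the probability that $C_f(\Q_p)\ne\emptyset$ when the $c_i$ are independent and Haar-uniform in $\Z_p$. Define $\rho_{m,d}(\infty)$ in the same way, using real points and coefficients in $[-1,1]$. We begin by reproving the relation between these numbers, which is \cite[Theorem 1]{BK}.

\begin{theorem}\label{thm:product}
If $(m,d)\neq(2,2)$, then $\rho_{m,d}=\rho_{m,d}(\infty)\prod_p\rho_{m,d}(p)>0$.
\end{theorem}

The main result of Beneish and Keyes \cite[Theorem 3]{BK} evaluates this product for $(m,d)=(3,6)$. We give a short proof, with the numerical constant corrected.

\begin{theorem}\label{thm:main}
Let $R_1,R_2\in\Q(t)$ be given by \eqref{eq:system} and \eqref{eq:R}. Then
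\[
\rho_{3,6}(p)=\begin{cases}R_1(p)&\text{if }p\equiv1\pmod 3,\ p>43,\\ R_2(p)&\text{if }p\equiv2\pmod3,\ p>2.\end{cases}
\]
As $t\to\infty$ we have $1-R_1(t)\sim\frac23t^{-4}$ and $1-R_2(t)\sim\frac{53}{144}t^{-7}$. Moreover,
\[
0.9692<\rho_{3,6}<0.9693 .
\]
\end{theorem}

\begin{remark}
The value stated in \cite{BK} is $96.94\%$. The difference comes from errors there at $p=2$ and $p=3$; see Remark \ref{rem:errors}. Our numerical bounds use the machine counts of sextic forms over $\F_p$, for $p=13,19,31,37,43$, reported in \cite[Appendix A]{BK}. These counts are restated in Appendix \ref{app}, and we have not rerun them. Nothing else from \cite{BK} is assumed, and the assertions about $R_1$ and $R_2$ do not depend on them.
\end{remark}

\begin{remark}
The proof in \cite{BK} tabulates the factorization types of forms of degree at most six, follows each kind of multiple root through its own chain of up to sixteen reductions, and checks independence case by case. Here the tables are replaced by \eqref{eq:E}, the independence arguments by Lemma \ref{lem:indep}, and all the chains by Lemma \ref{lem:scale}.

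The method is adapted from the work of Bhargava--Cremona--Fisher--Gajovi\'c \cite{BCFG} on roots of random $p$-adic polynomials, which builds on Buhler--Goldstein--Moews--Rosenberg \cite{BGMR}. Measure-preserving Hensel factorization, the pairing of two monic problems, and the generating function come from those papers. To pass from roots to cube values we carry along a constant multiplier and show that it usually matters only through its valuation modulo $3$. The use of point counts over $\F_p$, including Serre's bound at $p=61$, and of the derivative at $p=3$, follows \cite{BK}.
\end{remark}

We prove Theorem \ref{thm:product} in Section \ref{sec:product} and obtain $R_1$ and $R_2$ in Section \ref{sec:exact}. Section \ref{sec:small} treats the eight remaining primes and evaluates the product. Appendix \ref{app} records the counts over small finite fields.

\section{Positivity and the product formula}\label{sec:product}

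We will use the Weil bound in Serre's form \cite{Serre}: a smooth, projective, geometrically irreducible curve $C/\F_p$ of genus $g$ satisfies
\begin{equation}\label{eq:weil}
\#C(\F_p)\ge p+1-g\lfloor2\sqrt p\rfloor .
\end{equation}
A bar denotes reduction modulo $p$. The following argument is the sieve of \cite{Ekedahl,PS}, carried out with explicit equations.

\begin{proof}[Proof of Theorem \ref{thm:product}]
Note that $d\ge3$. Let $p$ be large in terms of $d$. If $\bar f$ is not an $\ell$-th power over $\overline{\F}_p$ for any prime $\ell\mid m$, then $y^m=\bar f(x,1)$ is geometrically irreducible. Its smooth model has bounded genus, and at most $m(d+1)$ points above $\infty$ and the roots of $\bar f$. By \eqref{eq:weil}, $\bar f$ takes a nonzero $m$-th power value, so $C_f(\Q_p)\ne\emptyset$ by Hensel's lemma.

Thus, if $C_f(\Q_p)=\emptyset$, then $\bar f$ is an $\ell$-th power for some such $\ell$. Either $p$ divides $c_d$ and $c_{d-1}$, or $p\nmid c_d$ and the binomial series $(f(1,z)/c_d)^{1/\ell}$ reduces to a polynomial of degree at most $d/\ell<d-1$. In the second case, clearing denominators in the coefficients of $z^{d}$ and $z^{d-1}$ shows that $p$ divides two integer polynomials of the shape
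\[
G_i=\ell^{e_i}c_d^{\,d-i-1}c_i+(\text{a polynomial in }c_{i+1},\dots,c_d),\qquad i=0,1.
\]
In both cases two coefficients are determined modulo $p$ by the others. Hence $1-\rho_{m,d}(p)=O(p^{-2})$, and for $p\le H$ a proportion $O(p^{-2})$ of the forms of height at most $H$ are insoluble at $p$.

To handle $p>H$, discard the forms with $c_dG_1=0$, which have proportion $O(1/H)$. Then $p\nmid c_d$. For given $c_1,\dots,c_d$, the integer $G_1$ has $O(1)$ prime factors $p>H$, and for each of them $p\mid G_0$ allows at most two values of $c_0$. Altogether, the forms insoluble at some $p>M$ have upper density $O(1/M)$.

At each place, solubility is locally constant away from the zero set of the discriminant: smooth points persist under perturbation, and so does the absence of points, by compactness. Real solubility is also invariant under positive scaling. By equidistribution of integer vectors in boxes and residue classes, the forms soluble at $\infty$ and at all $p\le M$ therefore have density $\rho_{m,d}(\infty)\prod_{p\le M}\rho_{m,d}(p)$. Now let $M\to\infty$. Each factor is positive, since $c_0$ is an $m$-th power with positive probability, and $\sum_p(1-\rho_{m,d}(p))$ converges. So the product is positive.
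\end{proof}

\section{The local densities for $m=3$ and $d=6$}\label{sec:exact}

\subsection{Setup}
Write $\delta_p=1-\rho_{3,6}(p)$ and $q=1/p$, and let $v$ be the $p$-adic valuation. Except in Lemma \ref{lem:hensel}, we assume in this section that $p\ne3$, so a unit is a cube exactly when its reduction is. The proportion $\varepsilon$ of units that are not cubes is $2/3$ if $p\equiv1\pmod3$, and $0$ otherwise.

A polynomial \emph{avoids cubes} on a set if none of its values there is a cube in $\Q_p$; zero counts as a cube. On the residue disc of $a\in\P^1(\F_p)$ we regard a sextic form $f$ as the function $f(a+x,1)$ of $x\in p\Z_p$, using an integer representative of $a$, or as $f(1,x)$ if $a=\infty$. Then $C_f(\Q_p)=\emptyset$ if and only if $f$ avoids cubes on all $p+1$ discs.

For $c\in\Q_p^\times$ and a uniformly random monic $g\in\Z_p[x]$ of degree $n\ge0$, put
\begin{align*}
a_n(c)&=p^n\Pr(cg\text{ avoids cubes on }\Z_p),\\
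b_n(c)&=\Pr(cg\text{ avoids cubes on }p\Z_p\mid \bar g=x^n).
\end{align*}
These depend only on $c$ modulo cubes. Their averages over $c\in p^j\Z_p^\times$ are denoted $a_n^{(j)}$ and $b_n^{(j)}$, with $j$ read modulo $3$. Clearly $a_1(c)=b_1(c)=0$, while $a_0(c)=b_0(c)$ is $0$ if $c$ is a cube and $1$ if not.

Let $W_j$ be the sum, over all nonzero sextic forms $\bar f$ over $\F_p$, of the probability that $p^jf$ avoids cubes on every disc, where $f$ is a uniform lift of $\bar f$. Sorting forms by the power of $p$ dividing them gives
\begin{equation}\label{eq:delta}
\delta_p=\sum_{j\ge0}q^{7(j+1)}W_j=\frac{p^{14}W_0+p^7W_1+W_2}{p^{21}-1}.
\end{equation}

\subsection{The recursion}
We first recall that Hensel factorization preserves measure (cf.\ \cite{BGMR,BCFG}).

\begin{lemma}\label{lem:hensel}
Let $p$ be any prime.
\begin{enumerate}
\item[(a)] Let $\bar g,\bar h$ be coprime binary forms over $\F_p$, with $\bar g$ monic in one of the variables. A uniform lift of $\bar g\bar h$ factors as $gh$, where $g$ is a uniform monic lift of $\bar g$ and $h$ is an independent uniform lift of $\bar h$. The classes of $gh$ and of $(g,h)$ modulo $p^k$ determine each other. The same holds with monic polynomials throughout.
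\item[(b)] Fix $T=ux^r+px^{r+1}T_1$ with $u\in\Z_p^\times$ and $T_1\in\Z_p[x]$. If $S$ is a uniform polynomial of degree less than $r$, then $T+S=gh$, where $g$ is a uniform monic polynomial of degree $r$ and $h\equiv u\pmod p$.
\end{enumerate}
\end{lemma}

\begin{proof}
A polynomial map $\Z_p^N\to\Z_p^N$ that is coefficientwise congruent modulo $p$ to an invertible linear map is an isometry. It permutes the residue classes modulo each $p^k$, so it is a measure-preserving bijection.

For (a), fix lifts $g_0,h_0$ and apply this to
\[
(G,H)\longmapsto\big((g_0+pG)(h_0+pH)-g_0h_0\big)/p=Gh_0+Hg_0+pGH,
\]
where $G$ omits the leading monomial of $g_0$ (and $H$ that of $h_0$, in the monic case). The reduction is injective by coprimality, and invertible by counting dimensions.

For (b), divide $T$ by a monic $g$ of degree $r$ to write $T=gh-S$. Then $h\equiv u$ and $S\equiv u(g-x^r)$ modulo $p$, identically in the coefficients of $g$. Apply the first paragraph to $g-x^r\mapsto S$.
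\end{proof}

\begin{lemma}\label{lem:indep}
Let $\bar f\neq0$ be a sextic form whose Taylor expansion at $a\in\P^1(\F_p)$ begins with $u_ax^{n_a}$, where $u_a\ne0$. For a uniform lift $f$, the probability that $cf$ avoids cubes on every disc is
\[
\prod_a b_{n_a}(cu_a).
\]
The same holds for monic lifts of a monic polynomial of any degree, with $a$ running over $\F_p$.
\end{lemma}

\begin{proof}
Repeated use of Lemma \ref{lem:hensel}(a) gives $f=h\prod_ag_a$, where $\bar h$ has no rational root, the $g_a$ are independent, and $g_a$ is a uniform monic lift of $x^{n_a}$ in the coordinate at $a$. On the disc of $a$, the product of the factors other than $g_a$ is congruent to $u_a$. So $cf$ avoids cubes there exactly when $cu_ag_a$ does.
\end{proof}

\begin{lemma}\label{lem:scale}
If $v(c)=j$ and $n\ge1$, then
\begin{equation}\label{eq:scale}
b_n(c)=(p-1)\sum_{k=1}^{n-1}q^{\binom{k+1}2}\sum_{r=0}^{k-1}a_r^{(j+k)}+q^{\binom{n+1}2}a_n(p^nc).
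\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be a uniform monic lift of $x^n$. For $i<n$, the coefficient of $x^i$ in $g(px)$ is uniform in $p^{i+1}\Z_p$. Hence, for $1\le k\le n$, the polynomial $g_k=p^{-k}g(px)$ is integral with probability $q^{\binom k2}$. Given this, its coefficients in degrees less than $k$ are independent and uniform in $\Z_p$. We sort by the largest $k$ for which $g_k$ is integral.

If $k=n$, then $g_n$ is a uniform monic polynomial, which gives the last term. If $k<n$ and $g_k$ is integral, its coefficients in degrees $k$ and above are divisible by $p$. So $\bar g_k$ is nonzero of degree $r<k$ with conditional probability $(p-1)p^{r-k}$. In that event the coefficient of $x^r$ is a uniform unit and the lower coefficients are still uniform. By Lemma \ref{lem:hensel}(b), $cp^kg_k$ then avoids cubes on $\Z_p$ with probability $p^{-r}a_r^{(j+k)}$. Multiply the three probabilities and sum.
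\end{proof}

By unique factorization, the numbers $N_n$ of monic polynomials of degree $n$ with no root in $\F_p$ satisfy $\sum N_nX^n=(1-X)^p/(1-pX)$. Thus $N_n=\sum_{i=0}^n(-1)^i\binom pip^{n-i}$. For a sequence $b=(b_2,b_3,\dots)$, define $E_n(s;b)$ by
\begin{equation}\label{eq:E}
\sum_{n\ge0}E_n(s;b)X^n=\frac{(1-X)^p}{1-pX}\,\big(1+b_2X^2+b_3X^3+\cdots\big)^s.
\end{equation}

\begin{lemma}\label{lem:gen}
Unless $3$ divides both $n$ and $v(c)$, the number $b_n(c)$ depends on $c$ only through $v(c)$. For $j=1,2$,
\[
a_n^{(j)}=E_n(p;b^{(j)}),\qquad W_j=(p-1)E_6(p+1;b^{(j)}).
\]
\end{lemma}

\begin{proof}
For a unit $u$, the substitution $g(x)\mapsto u^{-n}g(ux)$ shows that $b_n(cu^n)=b_n(c)$. This proves the first claim when $3\nmid n$. For $3\mid n$ and $3\nmid v(c)$ we use induction on $n$, starting from $b_0(c)=1$. By Lemma \ref{lem:indep}, $a_n(c)$ is the sum of $pb_n(c)$, from the reductions $(x-a)^n$, and of terms involving only smaller multiplicities. Since $a_n(p^nc)=a_n(c)$, equation \eqref{eq:scale} shows that $\big(1-pq^{\binom{n+1}2}\big)b_n(c)$ depends only on $v(c)$.

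So for $j=1,2$, Lemma \ref{lem:indep} gives a reduction the weight $\prod_ab^{(j)}_{n_a}$. A monic polynomial is specified by its rootless part and its multiplicities at $p$ points. A nonzero form is specified by a scalar, its monic rootless part, and its multiplicities at $p+1$ points. Summing the weights gives the formulas.
\end{proof}

\subsection{Geometric input}\label{sec:geom}
It remains to treat $j=0$. Call $a\in\P^1(\F_p)$ \emph{good} for $\bar f$ if it is a simple root or if $\bar f(a)$ is a nonzero cube. Every lift then takes a cube value on the disc of $a$. Call a sextic form over $\F_p$ \emph{unresolved} if it has no good point.

\begin{lemma}\label{lem:geom}
Suppose that $p\equiv2\pmod3$ and $p>2$, or that $p\equiv1\pmod3$ and $p>43$. Then the nonzero unresolved forms are the $uh^3$ with $u\in\F_p^\times$ a noncube and $h\ne0$ a quadratic form.
\end{lemma}

\begin{proof}
A nonzero sextic has at most three multiple roots. If $p\equiv2\pmod3$, every other point is good, and $p+1>3$. So let $p\equiv1\pmod 3$, whence $p\ge61$. A nonzero form $uh^3$ is unresolved exactly when $u$ is a noncube. For any other $\bar f\ne0$, the curve $y^3=\bar f$ is geometrically irreducible. Its smooth model has genus $r-2$, where $r$ counts the geometric roots of multiplicity prime to $3$. If $\bar f$ is unresolved, all rational points of this model lie over multiple roots. For squarefree $\bar f$, \eqref{eq:weil} then gives $p+1\le4\lfloor2\sqrt p\rfloor$, which fails for $p=61$ and for $p>64$. Otherwise $r\le5$, and it gives $p+1-6\sqrt p\le9$, which fails for $p\ge61$.
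\end{proof}

Let $p$ be as in the lemma. A polynomial of degree at most four, viewed as a sextic form, has a multiple root at $\infty$, so its good points are affine. The same is true of the good points of a sextic polynomial with noncube leading coefficient. Lemmas \ref{lem:indep} and \ref{lem:geom} therefore give
\[
a_0^{(0)}=\varepsilon,\qquad a_1^{(0)}=a_2^{(0)}=a_4^{(0)}=0,\qquad a_3(1)=0,
\]
and, for a noncube unit $u$,
\[
a_3(u)=pb_3(u),\qquad a_6(u)=\tbinom p2+\tbinom p2b_3(u)^2+pb_6(u).
\]
The last three terms correspond to $h$ being irreducible, having two roots, or having a double root. Substituting into \eqref{eq:scale} gives linear equations for $b_3(u)$ and then $b_6(u)$ whose coefficients do not involve $u$. Call the solutions $\gamma_3$ and $\gamma_6$. Counting the forms $uh^3$ in the same way, we obtain
\begin{equation}\label{eq:W0}
a_3^{(0)}=\varepsilon p\gamma_3,\qquad W_0=\varepsilon(p-1)\Big(\tbinom p2+\tbinom{p+1}2\gamma_3^2+(p+1)\gamma_6\Big).
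\end{equation}
When $\varepsilon=0$ both quantities vanish and $\gamma_3,\gamma_6$ play no role.

\subsection{The explicit formula}
Put $\alpha_n=b_n^{(1)}$, $\beta_n=b_n^{(2)}$, $A_n=E_n(p;\alpha)$ and $B_n=E_n(p;\beta)$. Expanding \eqref{eq:E}, with $N_1=0$, gives
\begin{gather*}
E_2=N_2+sb_2,\qquad E_3=N_3+sb_3,\qquad E_4=N_4+s(N_2b_2+b_4)+\tbinom s2b_2^2,\\
E_6=N_6+s(N_4b_2+N_3b_3+N_2b_4+b_6)+\tbinom s2(N_2b_2^2+2b_2b_4+b_3^2)+\tbinom s3b_2^3 .
\end{gather*}
In particular $b_5$ is never needed. The instances of \eqref{eq:scale} that we do need are
\begin{equation}\label{eq:system}
\begin{aligned}
\alpha_2&=(p-1)q,\\
\beta_2&=(p-1)\varepsilon q+q^3A_2,\\
\alpha_3&=(p-1)(q+\varepsilon q^3)+q^6A_3,\\
\beta_3&=(p-1)(\varepsilon q+q^3)+q^6B_3,\\
\gamma_3&=(p-1)(q+q^3)+q^5\gamma_3,\\
\beta_4&=(p-1)\big(\varepsilon q+q^3+q^6(1+B_2)\big),\\
\alpha_4&=(p-1)\big(q+\varepsilon q^3+q^6(1+A_2)\big)+q^{10}B_4,\\
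\alpha_6&=(p-1)\big(q+\varepsilon q^3+q^6(1+A_2)+q^{10}(1+B_2+B_3)+\varepsilon q^{15}(1+p\gamma_3)\big)+q^{21}A_6,\\
\beta_6&=(p-1)\big(\varepsilon q+q^3+q^6(1+B_2)+\varepsilon q^{10}(1+p\gamma_3)+q^{15}(1+A_2+A_3+A_4)\big)\\
&\qquad+q^{21}B_6,\\
\gamma_6&=(p-1)\big(q+q^3+\varepsilon q^6+q^{10}(1+A_2+A_3)+q^{15}(1+B_2+B_3+B_4)\big)\\
&\qquad+q^{21}\tbinom p2(1+\gamma_3^2)+q^{20}\gamma_6 .
\end{aligned}
\end{equation}
Each line determines its unknown from the earlier lines: the unknown is absent from the right side, or occurs there linearly with coefficient $q^5$ or $q^{20}$. So, for fixed $\varepsilon$, all ten are rational functions of $p$. We define $R_1$ (with $\varepsilon=2/3$) and $R_2$ (with $\varepsilon=0$) by
\begin{equation}\label{eq:R}
1-R_i(p)=\frac{p-1}{p^{21}-1}\Big[\varepsilon p^{14}\Big(\tbinom p2+\tbinom{p+1}2\gamma_3^2+(p+1)\gamma_6\Big)+p^7E_6(p+1;\alpha)+E_6(p+1;\beta)\Big].
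\end{equation}

\begin{proof}[Proof of the assertions about $R_1,R_2$ in Theorem \ref{thm:main}]
The equality $\rho_{3,6}(p)=R_i(p)$ is \eqref{eq:delta} combined with Lemma \ref{lem:gen} and \eqref{eq:W0}. The unknowns that contribute to \eqref{eq:R} are rational functions lying in $[0,1]$ at infinitely many primes, so they are bounded as $p\to\infty$. Hence both $E_6$ terms equal $N_6+O(p^5)$, and
\[
N_6\sim p^6\sum_{i=0}^6\frac{(-1)^i}{i!}=\frac{53}{144}p^6.
\]
Also $\gamma_3\to1$. The bracket in \eqref{eq:R} is therefore asymptotic to $\frac23p^{16}$ if $\varepsilon=2/3$, and to $\frac{53}{144}p^{13}$ if $\varepsilon=0$. The factor in front is asymptotic to $p^{-20}$.
\end{proof}

\begin{remark}
In \cite[(C.1)]{BK} the functions $R_i$ are printed as quotients of polynomials of degree $57$. We have not multiplied out \eqref{eq:R}. As a check, we evaluated both versions at $t=10$ modulo $997$, and they agree for $i=1$ and for $i=2$.
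\end{remark}

\section{Small primes}\label{sec:small}

Lemmas \ref{lem:indep}--\ref{lem:gen} hold for every $p\ne3$, so only the input from \S\ref{sec:geom} changes. We still have $a_2^{(0)}=0$. Indeed, for $p=2$ a quadratic polynomial cannot have multiple roots at both affine points. For $p>3$, the polynomial $u(x-a)^2$ takes the value $u^3$, while a separable quadratic defines a curve of genus one with a single point at infinity, which has an affine point by \eqref{eq:weil}. So the first two lines of \eqref{eq:system} remain valid, and a double root of $\bar f$ has weight
\[
\lambda:=b_2^{(0)}=1-q+q^3B_2
\]
in Lemma \ref{lem:indep}.

\subsection{The prime $2$}
Here $\varepsilon=0$ and $\lambda=11/16$, and a point is good unless it is a multiple root. The only nonzero unresolved form is $x^2z^2(x+z)^2$. The only monic polynomial of degree at most four without a good point is $x^2(x+1)^2$. Thus $W_0=\lambda^3$, $a_4^{(0)}=\lambda^2$, and $a_r^{(0)}=0$ for $r\le3$. By \eqref{eq:scale}, we must add $q^{10}\lambda^2$ to the equation for $\beta_4$ and $q^{15}\lambda^2$ to the equation for $\alpha_6$. This gives
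\begin{align*}
(\alpha_2,\alpha_3,\alpha_4,\alpha_6)&=(\tfrac12,\tfrac{17}{31},0.55165\ldots,0.55161\ldots),& W_1&=32.032\ldots,\\
(\beta_2,\beta_3,\beta_4,\beta_6)&=(\tfrac14,\tfrac5{31},0.16452\ldots,0.16445\ldots),& W_2&=21.482\ldots,
\end{align*}
and \eqref{eq:delta} yields $\delta_2=0.004504\ldots$.

\subsection{Primes $p\equiv1\pmod3$}
Let $U_p$ be the number of unresolved forms, including zero. We have
\[
W_0\le p^7\delta_p\le W_0+1\le U_p.
\]
By Lemma \ref{lem:indep}, a nonzero unresolved form contributes to $W_0$ the product of the weights $b_n(u)$ of its rational roots. There are at most three of these, and each weight is at least $1-q$ by the term $k=1$ of \eqref{eq:scale}. So $W_0\ge(1-q)^3(U_p-1)$, which suffices for $p\ge19$.

For $p=7$ and $p=13$ we use the exact values $\lambda=15658/7^5$ and $\lambda=357356/13^5$, respectively, together with
\[
(p-1)(q+q^3)\le b_n(u)\le(p-1)(q+q^3)+q^3\qquad(n\ge3,\ u\in\Z_p^\times).
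\]
The left side comes from the terms $k=1,2$ of \eqref{eq:scale}, and $q^3$ is the probability that $k\ge3$ in its proof. The counts in Appendix \ref{app} now give
\[
12576.7<7^7\delta_7<12579.2,\qquad 102704<13^7\delta_{13}<102707.
\]

\subsection{The prime $3$}
A unit of $\Z_3$ is a cube exactly when it is $\pm1$ modulo $9$. We also use the following fact.
\begin{itemize}
\item[$(*)$] A polynomial over $\Z_3$ whose derivative is a unit at some $a\in\Z_3$ takes a cube value.
\end{itemize}
Indeed, it maps $a+3\Z_3$ onto a residue class modulo $3$, and that class contains $0$, $1$ or $-1$.

By $(*)$, an insoluble $f$ has vanishing derivative at all four points of $\P^1(\F_3)$. This means that
\[
\bar f=c_6x^6+c_3x^3z^3+c_0z^6+c\,x^2z^2(x^2+z^2).
\]
These $81$ forms correspond bijectively to their vectors of values in $\F_3^4$, and the four values sum to $c$. The numbers having $0,1,2,3,4$ rational roots are therefore $10,24,12,8,0$ for $c\ne0$, and $6,8,12,0,1$ for $c=0$. Let $\Sigma_{\ne}$ and $\Sigma_0$ be the sums, over these two sets, of the probability that a uniform lift is insoluble. Then $3^7\delta_3=\Sigma_{\ne}+\Sigma_0$.

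On each disc write $f=e_0+e_1x+e_2x^2+\cdots$ with $x\in3\Z_3$. Then $e_1\equiv0$ and $e_2\equiv c\pmod3$, so $f\equiv e_0\pmod9$ on the disc. Given $\bar f$, any seven or fewer Taylor coefficients that form an initial segment at each point are independent and uniform in their classes modulo $3$, by Hermite interpolation. In particular, $f$ avoids cubes on the disc of a nonroot with probability $2/3$. At a root we have $v(e_0)=1$ with probability $2/3$, and then $f$ avoids cubes on that disc. It remains to consider roots with $9\mid e_0$.

\subsubsection*{The case $c\ne0$}
All rational roots are double. Factor $f$ by Lemma \ref{lem:hensel}(a) and condition on $f$ modulo $9$. The quadratic factors remain independent. On its disc, each has a unit cofactor $h$ that is known modulo $9$, hence up to cubes. So the discs are conditionally independent, and we may treat $h$ as fixed. If $9\mid e_0$, completing the square gives $f=h(w)(w^2-\Delta)$, with $w\in3\Z_3$ and $\Delta$ uniform in $9\Z_3$.
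\begin{itemize}
\item If $v(\Delta)\in\{2,4,5\}$, then either $\Delta$ is a square and $f$ has a root, or all values have valuation $2$, $4$ or $5$. Cubes are avoided with probability $\frac12$, $\frac12$, $1$, respectively.
\item If $v(\Delta)=3$, only $w=9s$ can give a cube. Modulo $9$, the function $f/27$ then takes two values, a uniform unit $e$ and $e+3h(0)$. Neither is $\pm1$ with probability $\frac13$.
\item If $v(\Delta)\ge6$, put $w=27s$. Then $f/3^6$ takes a cube value, by $(*)$ at $s=1$.
\end{itemize}
Given $9\mid e_0$, cubes are thus avoided with probability $\frac23(\frac12+\frac19+\frac1{18}+\frac1{27})=\frac{38}{81}$. So each root has weight $\kappa=\frac23+\frac13\cdot\frac{38}{81}=\frac{200}{243}$, and
\[
\Sigma_{\ne}=10(\tfrac23)^4+24(\tfrac23)^3\kappa+12(\tfrac23)^2\kappa^2+8(\tfrac23)\kappa^3=14.4144\ldots.
\]

\subsubsection*{The case $c=0$}
Consider a root with $9\mid e_0$, and put $x=3s$. If $v(e_1)=1$, then $f/9$ is linear in $s$ modulo $3$ and has a zero. If $v(e_0)=2$ and $9\mid e_1$, all values have valuation $2$. Otherwise $f/27$ is integral, and by $(*)$ it can avoid cubes only if
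\begin{equation}\label{eq:rare}
27\mid e_0,\qquad 27\mid e_1,\qquad 9\mid e_2,\qquad e_0/27\not\equiv\pm1\pmod9.
\end{equation}
So at a root, cubes are avoided on an event of probability $\frac23+\frac2{27}=\frac{20}{27}$ determined by $(e_0,e_1)$, and otherwise only within the event \eqref{eq:rare}, which has probability $7/3^7$.

For $\bar f\ne0$, the events of probability $\frac{20}{27}$ at the roots and $\frac23$ at the nonroots involve at most six Taylor coefficients, so they are independent. For $\bar f=0$, expand $(\frac23+\frac2{27})^4$. Every term but the last involves at most seven coefficients, and the event corresponding to the last has probability at most $(\frac2{27})^3$. So the four events occur together with probability between $0.301$ and $0.302$. Finally, \eqref{eq:rare} at one point is independent of the coefficients $e_0$ at the other three. Hence
\begin{gather*}
\Sigma_0=6(\tfrac23)^4+8(\tfrac23)^3\tfrac{20}{27}+12(\tfrac23)^2(\tfrac{20}{27})^2+\theta,\\
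0.301\le\theta\le0.302+\tfrac7{3^7}\big(8(\tfrac23)^3+24(\tfrac23)^2+4\big).
\end{gather*}
Adding the two cases gives $20.5827<3^7\delta_3<20.6384$.

\subsection{The value of $\rho_{3,6}$}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Formula \eqref{eq:R} gives $\delta_5\approx4.25\cdot10^{-6}$. For the primes not yet estimated we use $\delta_p\le U_p/p^7$. By Appendix \ref{app}, the primes $31$, $37$, $43$ contribute less than $9.3\cdot10^{-6}$ in total. By Lemma \ref{lem:geom}, we have $\delta_p\le p^{-4}$ for $p\equiv1\pmod3$ with $p\ge61$, and $\delta_p\le p^{-7}$ for $p\equiv2\pmod3$ with $p\ge11$. These contribute less than $5\cdot10^{-7}$ in total. In summary, $10^6\delta_p$ lies in the following ranges.
\[
\begin{array}{c|ccccccc}
p&2&3&5&7&13&19&\text{all others, summed}\\\hline
\text{at least}&4504&9411&4&15271&1636&201&0\\
\text{at most}&4505&9437&5&15275&1637&237&10
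\end{array}
\]
Every real number is a cube, so Theorem \ref{thm:product} gives $\rho_{3,6}=\prod_p(1-\delta_p)$. Multiplying out, we find $0.96920<\rho_{3,6}<0.96929$.
\end{proof}

\begin{remark}\label{rem:errors}
The table is consistent with the values in \cite{BK} except at $2$ and $3$. In \cite[\S5.6.1]{BK}, the number $1-(11/16)^3=2765/4096$ is entered as $2675/4096$. This leads to $\rho_{3,6}(2)\approx0.99532$ in place of $0.99550$. In \cite[\S5.6.3]{BK}, the lifting probability $43/243$ for a double root agrees with our $1-\kappa$, but the discs are combined incorrectly. The values of $\sigma_1$ and $\rho_{3,6}(3)$ printed there correspond to $\Sigma_{\ne}\approx11.6$ and $\Sigma_0\approx8.2$, in place of $14.4$ and $6.2$. This leads to $\rho_{3,6}(3)\approx0.9910$ in place of $0.9906$.
\end{remark}

\appendix

\section{Counting unresolved forms}\label{app}

The table lists the nonzero unresolved forms by the multiplicities of their rational roots. The total $U_p$ includes the zero form.
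\[
\begin{array}{c|ccccccc|c}
p&\text{no root}&(2)&(2,2)&(2,2,2)&(3)&(3,3)&(6)&U_p\\\hline
7&9548&2352&504&112&224&112&32&12885\\
13&89440&10920&2184&0&0&728&112&103385
\end{array}
\]
For the larger primes we need only the totals
\[
U_{19}=211483,\qquad U_{31}=205861,\qquad U_{37}=135001,\qquad U_{43}=99359.
\]
The data for $p\ge13$ come from the exhaustive search in \cite[Appendix A]{BK}. That search reports $p^7-U_p$ and, for $p=13$, the root patterns of the unresolved forms not of the shape $uh^3$. For $p=13$, the nonzero forms $uh^3$ with $u$ a noncube account for $8\cdot78$ of the rootless forms, $8\cdot91$ of type $(3,3)$, and $8\cdot14$ of type $(6)$.

The row $p=7$ can be found by hand. The noncubes are $2,3,4,5$. Evaluation identifies sextic forms with the functions $\P^1(\F_7)\to\F_7$ whose values sum to zero. By orthogonality of additive characters, the number of rootless unresolved forms is
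\[
\frac17\Big(4^8+\sum_{k=1}^6\big(1+2\cos\tfrac{2\pi k}7\big)^8\Big)=\frac{65536+1300}7=9548 .
\]
The nonzero unresolved forms with a root at $\infty$ are the nonzero polynomials of degree at most four with no simple root and no value $\pm1$. Translate $x$ to remove the second coefficient. In degrees two and four, also scale $x$ and change sign to make the polynomial monic. Each normalized cubic then represents $7$ polynomials, and each normalized quartic represents $42$. Checking values leaves the following, where $u$ is any noncube.
\[
\begin{array}{c|l}
(6)&u\\
(3,3)&ux^3\\
(3)&\pm x^3+3,\quad \pm x^3+4\\
(2,2,2)&(x^2+3)^2\\
(2,2)&x^4+4x^2,\quad x^4+6x^2\pm2x+2\\
(2)&x^4+x^2+3,\quad x^4+2x^2+2,\quad x^4+4x^2+5,\\
&x^4+5x^2+3,\quad x^4+5x^2+4,\quad x^4+3x^2\pm3x+4
\end{array}
\]
To count forms of a given type, multiply the number of polynomials by $8$ and divide by the number of rational roots. The resulting total $U_7=12885$ agrees with the search in \cite{BK}.

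\begin{thebibliography}{BCFG22}

\bibitem[BK23]{BK} L.~Beneish and C.~Keyes, \emph{On the proportion of locally soluble superelliptic curves}, Finite Fields Appl. \textbf{85} (2023), 102128. References are to arXiv:2111.04697.

\bibitem[BCF16]{BCF1} M.~Bhargava, J.~Cremona and T.~Fisher, \emph{The proportion of plane cubic curves over $\Q$ that everywhere locally have a point}, Int. J. Number Theory \textbf{12} (2016), 1077--1092.

\bibitem[BCF21]{BCF2} M.~Bhargava, J.~Cremona and T.~Fisher, \emph{The proportion of genus one curves over $\Q$ defined by a binary quartic that everywhere locally have a point}, Int. J. Number Theory \textbf{17} (2021), 903--923.

\bibitem[BCFG22]{BCFG} M.~Bhargava, J.~Cremona, T.~Fisher and S.~Gajovi\'c, \emph{The density of polynomials of degree $n$ over $\Z_p$ having exactly $r$ roots in $\Q_p$}, Proc. Lond. Math. Soc. \textbf{124} (2022), 713--736.

\bibitem[BBL16]{BBL} M.~Bright, T.~D.~Browning and D.~Loughran, \emph{Failures of weak approximation in families}, Compos. Math. \textbf{152} (2016), 1435--1475.

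\bibitem[BGMR06]{BGMR} J.~Buhler, D.~Goldstein, D.~Moews and J.~Rosenberg, \emph{The probability that a random monic $p$-adic polynomial splits}, Experiment. Math. \textbf{15} (2006), 21--32.

\bibitem[Eke91]{Ekedahl} T.~Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991), 53--59.

\bibitem[Fal83]{Faltings} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[KK26]{KK} C.~Keyes and A.~Kobin, \emph{On $p$-adic solubility of $Ax^\ell+By^m+Cz^n=0$}, with an appendix joint with S.~Arango-Pi\~neros, arXiv:2608.18525.

\bibitem[PS99]{PS} B.~Poonen and M.~Stoll, \emph{A local-global principle for densities}, Topics in Number Theory, Kluwer, 1999, 241--244.

\bibitem[Ser83]{Serre} J.-P.~Serre, \emph{Sur le nombre des points rationnels d'une courbe alg\'ebrique sur un corps fini}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{296} (1983), 397--402.

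\end{thebibliography}

\end{document}
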